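\documentclass{amsart}

\title{$R(3,4,5)\leq 145$ and other three-colour Ramsey bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\makeatletter
\let\c@equation\c@theorem
\makeatother
\numberwithin{equation}{section}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\excess}{\operatorname{excess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\begin{abstract}
We prove that $R(3,3,6)\le 87$, $R(3,4,4)\le 72$, $R(3,4,5)\le 145$,
$R(3,5,5)\le 326$ and $R(4,4,4)\le 203$.
The proof combines a counting identity for three colours with known bounds on
smaller Ramsey numbers. All of the new calculations can be checked by hand.
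\end{abstract}

\maketitle

\section{Introduction}

The Ramsey number $R(k_1,k_2,k_3)$ is the least $n$ such that, however the edges of
$K_n$ are given the colours $1,2,3$, there is a colour $a$ and a clique of $k_a$
vertices whose edges all have colour~$a$. Radziszowski's survey~\cite{Ra} records
what is known about small cases.

\begin{theorem}\label{t:main}
We have $R(3,3,6)\le 87$, $R(3,4,4)\le 72$, $R(3,4,5)\le 145$, $R(3,5,5)\le 326$
and $R(4,4,4)\le 203$.
\end{theorem}

The best published bounds were $91$, $77$, $157$, $359$ and $229$, respectively.
The second and fourth follow from the inequality
\begin{equation}\label{e:GG}
\begin{split}
 R(k_1,k_2,k_3)\le{}& R(k_1-1,k_2,k_3)+R(k_1,k_2-1,k_3)\\
 &+R(k_1,k_2,k_3-1)-1
\end{split}
\end{equation}
of Greenwood and Gleason~\cite{GG}. The other three are due to Boza~\cite{Bo}, who
used a divisibility argument to gain one vertex over~\eqref{e:GG}.
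Larger gains have come from computation. Codish, Frank, Itzhakov and
Miller~\cite{CFIM} proved that $R(3,3,4)=30$, and for four colours
Tatarevic~\cite{Ta} recently proved that $R(3,3,3,3)\le 60$.
Lidick\'y and Pfender~\cite{LP} used semidefinite programming to improve several
three-colour bounds in which at least one forbidden graph is not complete.

Let $\cR(k_1,k_2,k_3;n)$ be the set of colourings of $K_n$ that have no clique of
order $k_a$ in colour $a$, for $a=1,2,3$. Given such a colouring, write $N_a(u)$
for the set of vertices joined to $u$ in colour $a$. For distinct vertices $u,v$ put
\[
 d_a(u)=|N_a(u)|,\qquad M_{ab}(u,v)=|N_a(u)\cap N_b(v)|.
\]
Write $k=(k_1,k_2,k_3)$ and let $e_1,e_2,e_3$ be the unit vectors. A clique of
colour $a$ in $N_a(u)$ extends by $u$, so
\begin{equation}\label{e:caps}
\begin{aligned}
 d_a(u)&<R(k-e_a),\\
 M_{ab}(u,v)&<R(k-e_a-e_b) &&\text{if $a\ne b$},\\
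 M_{aa}(u,v)&<R(k-2e_a) &&\text{if $uv$ has colour $a$}.
\end{aligned}
\end{equation}
Here $R(2,s,t)=R(s,t)$ and $R(1,s,t)=1$. The values that we substitute
into~\eqref{e:caps} are $R(3,4)=9$, $R(3,5)=14$ and $R(4,4)=18$ from~\cite{GG},
$R(3,6)=18$ from~\cite{Ke}, $R(4,5)=25$ from~\cite{MR95}, $R(5,5)\le46$
from~\cite{AM}, and $R(3,3,4)=30$ from~\cite{CFIM}. We also use $R(3,3,5)\le 57$,
which follows from these and~\eqref{e:GG}.

For two colours, Goodman's formula~\cite{Go} expresses the number of monochromatic
triangles in terms of the degrees. Walker~\cite{Wa} used it to improve the
two-colour recursion. McKay and Radziszowski~\cite{MR97} developed this into a
method in which subgraph counting identities are compared with bounds on
neighbourhoods. Like Angeltveit and McKay~\cite{AM}, we arrange such a comparison
as a sum of excesses, one for each vertex.

With three colours the degrees no longer determine the number of monochromatic
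triangles, and their density can be as low as $1/25$, against $1/9$ in a random
colouring~\cite{CKPSTY}. We use instead an identity that counts configurations on
four vertices.

\section{High level description of the method}\label{s:highlevel}

Consider two vertices $u,v$. Their neighbourhoods overlap in nine sets, whose sizes
form the table $\bigl(M_{ab}(u,v)\bigr)$. In Section~\ref{s:identity} we find a
quadratic expression in this table and the degrees whose sum over all pairs is known
exactly. It comes from three symmetric matrices $F_1,F_2,F_3$ with sum zero, where
$F_a$ is a modified adjacency matrix of colour~$a$.

There are two difficulties in comparing this identity with~\eqref{e:caps}.

\begin{enumerate}
\item The colouring need not be regular. We get around this by placing half of
 $d_a(u)$, plus a constant, on the diagonal of $F_a$. With this choice, the entry of
 $F_a^2$ at an edge $uv$ of colour $a$ is $M_{aa}(u,v)$ plus a constant, whatever the
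 degrees of $u$ and $v$.
\item The expression involves products of two entries, so upper bounds on the
 entries do not suffice. If one colour has no triangles, we can make one factor
 nonnegative and the other nonpositive. This gives a general inequality,
 Proposition~\ref{p:excess}, and the first four bounds in Theorem~\ref{t:main}.
 For $R(4,4,4)$ both factors can be negative, and in Section~\ref{s:444} we add a
 cubic inequality to limit how often that happens.
\end{enumerate}

The cubic inequality says that a sum of squares is nonnegative. It is of the same
kind as the Krein conditions for association schemes (see~\cite{BH}). Positivity of
higher moments of inner products was also used by Balister et al.~\cite{BB} in their
asymptotic bound for multicolour Ramsey numbers.

\section{A counting identity}\label{s:identity}

Throughout, $\{a,b,c\}=\{1,2,3\}$. Define the quadratic form
\[
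 H(z)=2(z_1z_2+z_2z_3+z_3z_1)-z_1^2-z_2^2-z_3^2 ,
\]
and write $z^2=(z_1^2,z_2^2,z_3^2)$. Direct expansion gives
\begin{align}
 H(z)&=4z_az_b-(z_c-z_a-z_b)^2,\label{e:H1}\\
 H(z+z')&=H(z)+H(z')+2\sum_a z_a(z'_b+z'_c-z'_a),\label{e:H2}\\
 H(z^2)&=(z_1+z_2+z_3)\prod_a(z_b+z_c-z_a).\label{e:H3}
\end{align}

Fix a colouring of $K_n$, and real numbers $\gamma_1,\gamma_2,\gamma_3$ with sum
$n-3$. For each vertex $u$ put
\[
 t_a(u)=\tfrac12\bigl(d_a(u)-\gamma_a\bigr),\qquad
 s_a(u)=3t_a(u)+\gamma_a-\tfrac n3 .
\]
Then $\sum_a t_a(u)=1$ and $\sum_a s_a(u)=0$. Let $A_a$ be the adjacency matrix of
colour $a$, let $J$ be the all-ones matrix, and define
\[
 F_a=A_a+\diag(t_a)-\tfrac13J,\qquad S_a=F_a^2,\qquad C=F_1F_2-F_2F_1 .
\]
The matrices $F_a$ are symmetric and have sum zero. Hence
\begin{equation}\label{e:polar}
 F_aF_b+F_bF_a=S_c-S_a-S_b,\qquad F_aF_b-F_bF_a=\pm C .
\end{equation}
Write $S(u,v)=\bigl(S_1(u,v),S_2(u,v),S_3(u,v)\bigr)$. Sums over $u,v$ run over
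ordered pairs and include $u=v$ unless we say otherwise.

\begin{lemma}\label{l:identity}
We have $\sum_{u,v}\bigl(H(S(u,v))-C(u,v)^2\bigr)=0$.
\end{lemma}

\begin{proof}
By \eqref{e:H1} and \eqref{e:polar}, the summand is
\[
 4S_1(u,v)S_2(u,v)-2\bigl((F_1F_2)(u,v)\bigr)^2-2\bigl((F_2F_1)(u,v)\bigr)^2 .
\]
Apart from its coefficient, each of the three terms sums to $\tr(F_1^2F_2^2)$.
\end{proof}

For distinct $u,v$ we abbreviate
\[
 \bar d_a=\tfrac12\bigl(d_a(u)+d_a(v)\bigr),\qquad
 \bar M_{ab}=\tfrac12\bigl(M_{ab}(u,v)+M_{ba}(u,v)\bigr).
\]
The vertex $v$ splits $N_a(u)\setminus\{v\}$ into three parts, and likewise with $u$
and $v$ interchanged. Therefore
\begin{equation}\label{e:rows}
 M_{aa}(u,v)+\bar M_{ab}+\bar M_{ac}=\bar d_a-A_a(u,v).
\end{equation}

\begin{lemma}\label{l:entries}
We have $\sum_{u,v}S_a(u,v)=\sum_u s_a(u)^2$, and
\[
 S_a(u,v)=\frac{\gamma_a}3+\frac n9+
 \begin{cases}
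  t_a(u)^2 & \text{if $u=v$},\\
  M_{aa}(u,v)-\gamma_a & \text{if $uv$ has colour $a$},\\
  -\bar M_{ab}-\bar M_{ac} & \text{otherwise}.
 \end{cases}
\]
\end{lemma}

\begin{proof}
The matrix $B_a=A_a+\diag(t_a)$ has row sums
$r_a(u)=\frac32d_a(u)-\frac12\gamma_a$. So $F_a$ has row sums
$r_a(u)-\frac n3=s_a(u)$, which proves the first claim. For any colours $i,j$,
\begin{equation}\label{e:product}
 (F_iF_j)(u,v)=(B_iB_j)(u,v)-\tfrac13\bigl(r_i(u)+r_j(v)\bigr)+\tfrac n9 .
\end{equation}
Also $B_a^2(u,u)=d_a(u)+t_a(u)^2$, while for $u\ne v$
\begin{equation}\label{e:BB}
 (B_iB_j)(u,v)=M_{ij}(u,v)+t_i(u)A_j(u,v)+A_i(u,v)t_j(v).
\end{equation}
Take $i=j=a$, and note that $\frac13(r_a(u)+r_a(v))=\bar d_a-\frac13\gamma_a$ and
$t_a(u)+t_a(v)=\bar d_a-\gamma_a$. This gives the first two cases, and the third
follows using~\eqref{e:rows}.
\end{proof}

\section{Colourings with no triangle in the first colour}\label{s:triangle}

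In this section $k_1=3$. Suppose that $M_{aa}(u,v)\le\lambda_a$ whenever $uv$ has
colour $a$, where $\lambda_1=0$. Put
\[
 \beta_a=\tfrac23\gamma_a-\tfrac n9-\lambda_a,\qquad \kappa_a=\gamma_a-\lambda_a,
 \qquad K(u,v)=S(u,v)+\beta .
\]
The \emph{excess} of a vertex depends only on its three degrees, and is defined by
\[
 \excess(u)=nH\bigl(\beta+s(u)^2/n\bigr)-H\bigl(\kappa+t(u)^2\bigr).
\]

\begin{prop}\label{p:excess}
Suppose that $\bar M_{12}+\bar M_{13}\le\gamma_1$ for every edge of colour $2$
or~$3$. Then $H(K(u,v))\le0$ for all $u\ne v$, and
\[
 \sum_u\excess(u)=\sum_{u\ne v}\bigl(H(K(u,v))-C(u,v)^2\bigr)\le 0 .
\]
\end{prop}

\begin{proof}
By \eqref{e:H2} and Lemmas \ref{l:identity} and \ref{l:entries},
\[
 \sum_{u,v}\bigl(H(K(u,v))-C(u,v)^2\bigr)
 =\sum_u\Bigl(nH(\beta)+2\sum_a s_a(u)^2(\beta_b+\beta_c-\beta_a)\Bigr).
\]
Since $H(s(u)^2)=0$ by \eqref{e:H3}, the summand on the right is
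$nH(\beta+s(u)^2/n)$. On the diagonal we have $C(u,u)=0$ and
$K(u,u)=\kappa+t(u)^2$. Subtracting these terms proves the equality.

If $uv$ has colour $a$, Lemma~\ref{l:entries} gives
$K_a(u,v)=M_{aa}(u,v)-\lambda_a\le0$. For $a=1$ this entry is zero, so
$H(K(u,v))\le0$ by~\eqref{e:H1}. For $a\ne1$ we have
$K_1(u,v)=\gamma_1-\bar M_{12}-\bar M_{13}\ge0$, and \eqref{e:H1} gives
$H(K(u,v))\le4K_1(u,v)K_a(u,v)\le0$.
\end{proof}

By \eqref{e:rows}, the hypothesis of Proposition~\ref{p:excess} holds in particular
if $d_1(u)\le\gamma_1$ for all~$u$.

\begin{remark}
The inequality can be tight. A colouring in $\cR(3,3,3;16)$ has all degrees equal
to~$5$. With $\gamma_a=13/3$ and $\lambda_a=0$ we get $s_a=0$, $\beta_a=10/9$ and
$\kappa_a+t_a^2=40/9$, so every vertex has excess zero.
\end{remark}

To evaluate the excess, put $x=t_1(u)$ and $y=t_2(u)-t_3(u)$. Then
$s_1=3x+\gamma_1-n/3$, and $w=s_2-s_3$ equals $3y+\gamma_2-\gamma_3$. From
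\eqref{e:H2} and~\eqref{e:H3},
\begin{equation}\label{e:expand}
\begin{split}
 \excess(u)={}&nH(\beta)+(2\beta_2+2\beta_3-\beta_1)s_1^2
   +2(\beta_2-\beta_3)s_1w+\beta_1w^2\\
 &-H(\kappa)-2(\kappa_2+\kappa_3-\kappa_1)x^2-\kappa_1\bigl((1-x)^2+y^2\bigr)\\
 &+2(\kappa_2-\kappa_3)(1-x)y-(1-2x)(x^2-y^2).
\end{split}
\end{equation}

Table~\ref{tab1} gives our parameters. The degree bounds and the numbers
$\lambda_2,\lambda_3$ come from~\eqref{e:caps}. The degree bound $71$ uses the
result of the first row, and the degree bound $144$ uses the result of the third.
In each of the next four subsections we assume that a colouring in $\cR(k;n)$
exists and derive a contradiction. We write $\xi=-x$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{cc|cc|cc}
 $k$ & $n$ & degree bounds & $\lambda_2,\lambda_3$ & $\gamma$ & $\beta$\\
 \hline
 $(3,4,4)$ & $72$ & $17,29,29$ & $8,8$ & $16,\frac{53}2,\frac{53}2$
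   & $\frac83,\frac53,\frac53$\\
 $(3,3,6)$ & $87$ & $17,17,56$ & $0,29$ & $17,16,51$ & $\frac53,1,-\frac{14}3$\\
 $(3,4,5)$ & $145$ & $24,56,71$ & $13,29$ & $24,48,70$
   & $-\frac19,\frac{26}9,\frac{14}9$\\
 $(3,5,5)$ & $326$ & $45,144,144$ & $56,56$ & $45,139,139$
   & $-\frac{56}9,\frac49,\frac49$
\end{tabular}
\smallskip
\caption{Parameters for Proposition~\ref{p:excess}\label{tab1}}
\end{table}

\subsection{$\cR(3,4,4;72)$}
By \eqref{e:caps}, the numbers $\bar M_{12}$ and $\bar M_{13}$ are at most
$R(3,4)-1=8$, so Proposition~\ref{p:excess} applies. Equation~\eqref{e:expand}
becomes
\[
 \excess(u)=80-160x-23x^2+2x^3+(9-2x)y^2 .
\]
As $13\le d_1(u)\le17$, either $0\le\xi\le\frac32$ or $x=\frac12$. In the first case
the excess is at least $80$, and in the second it is at least $-\frac{11}2$.

This is not yet a contradiction, so we estimate the other side more carefully.
Let $uv$ have colour $b\in\{2,3\}$, let $c$ be the other colour in $\{2,3\}$, and put
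$P=K_c(u,v)-K_1(u,v)-K_b(u,v)$. By \eqref{e:polar}, the two numbers $P\pm C(u,v)$
are
\[
 2(F_1F_b)(u,v)+\beta_c-\beta_1-\beta_b
\]
and the same expression with $u$ and $v$ interchanged. Equations \eqref{e:product}
and \eqref{e:BB} give
\[
 (F_1F_b)(u,v)=M_{1b}(u,v)-\tfrac12d_b(v)-\tfrac13\gamma_1+\tfrac16\gamma_b+\tfrac n9 ,
\]
so the expression equals $2M_{1b}(u,v)-d_b(v)+\frac{23}2$. Thus both $P\pm C(u,v)$
have absolute value at least $\frac12$, and $P^2+C(u,v)^2\ge\frac14$.
By~\eqref{e:H1},
\[
 H(K(u,v))-C(u,v)^2=4K_1(u,v)K_b(u,v)-P^2-C(u,v)^2\le-\tfrac14 .
\]
Every vertex is on at least $54$ edges of colour $2$ or $3$. Hence
Proposition~\ref{p:excess} shows that the average excess is at most
$-\frac{27}2$, a contradiction.

\subsection{$\cR(3,3,6;87)$}
Here and in the next two cases, $\gamma_1$ is the degree bound for colour~$1$, so
Proposition~\ref{p:excess} applies. We have $d_1(u)+d_2(u)\ge30$ and
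$y=d_2(u)-17+x$. Hence $0\le\xi\le2$ and $-4\le y\le0$. By~\eqref{e:expand},
\[
 \excess(u)=423+\xi(508-141\xi-2\xi^2)+|y|(770+114\xi)-(1-2\xi)y^2\ge423 ,
\]
a contradiction.

\subsection{$\cR(3,4,5;145)$}
We have $d_1(u)\ge17$, so $0\le\xi\le\frac72$. Also
$y=71-d_3(u)-x=d_2(u)-49+x$, so $0\le y\le7$. By~\eqref{e:expand},
\[
 \excess(u)=3240-192y-24y^2+\xi(1442-48\xi-2\xi^2-36y+2y^2).
\]
The last bracket is positive, so the excess is at least $3240-1344-1176=720$,
a contradiction.

\subsection{$\cR(3,5,5;326)$}
We have $d_1(u)\ge37$ and $d_2(u),d_3(u)\ge136$. Hence $0\le\xi\le4$ and
$|y|=\frac12|d_2(u)-d_3(u)|\le4$. By~\eqref{e:expand},
\[
 \excess(u)=3240-100y^2+\xi(2966-216\xi-2\xi^2+2y^2)\ge1640 ,
\]
a contradiction. This proves the first four bounds in Theorem~\ref{t:main}.

\section{Colourings with no monochromatic $K_4$}\label{s:444}

Suppose that there is a colouring in $\cR(4,4,4;203)$. By \eqref{e:caps} and the
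bound $R(3,4,4)\le72$, all degrees are at most $71$, and so they are at least~$60$.
Moreover $M_{ab}(u,v)\le29$ for $a\ne b$, and $M_{cc}(u,v)\le17$ if $uv$ has
colour~$c$.

Take $\gamma_a=200/3$ for all $a$. Put $\omega=e^{2\pi i/3}$, and define
\[
 Z=\sum_a\omega^aF_a,\qquad X=2Z\bar Z,\qquad Y=2Z^2 ,
\]
where $\bar Z$ is the entrywise conjugate of the symmetric matrix $Z$. Expanding
with~\eqref{e:polar} gives
\begin{equation}\label{e:XY}
 \Re X=3(S_1+S_2+S_3),\qquad Y=6\sum_a\omega^{2a}S_a .
\end{equation}
We use the following linear combination of a cubic, a quadratic and a linear
expression. Here $X$ and $Y$ stand for the entries $X(u,v)$ and $Y(u,v)$:
\[
 g(u,v)=\Re(X^3+Y^3)+540\bigl(\Re(X^2)-|Y|^2\bigr)+59664\,\Re X .
\]
Also put $\tau(u)=\sum_at_a(u)^2$.

\begin{lemma}\label{l:sum}
We have $\sum_{u,v}g(u,v)\ge59664\sum_u\bigl(27\tau(u)-9\bigr)$.
\end{lemma}

\begin{proof}
For vertices $j,l,m$ put $W_{jlm}=\sum_uZ(u,j)Z(u,l)Z(u,m)$. Then
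\[
 \sum_{u,v}X(u,v)^3=8\sum_{j,l,m}|W_{jlm}|^2,\qquad
 \sum_{u,v}Y(u,v)^3=8\sum_{j,l,m}W_{jlm}^2 .
\]
Hence the cubic term sums to $16\sum(\Re W_{jlm})^2\ge0$.

The transpose of $X$ is $2\bar ZZ$. Therefore $\sum X(u,v)^2$ and $\sum|Y(u,v)|^2$
both equal $4\tr(Z^2\bar Z^2)$, and the quadratic term sums to zero. (This is
Lemma~\ref{l:identity} in another form.)

Finally $s_a=3t_a-1$, so $\sum_as_a^2=9\tau-3$. By \eqref{e:XY} and
Lemma~\ref{l:entries}, $\Re X$ sums to $\sum_u(27\tau(u)-9)$.
\end{proof}

\begin{lemma}\label{l:off}
If $u\ne v$ then $g(u,v)\le-1{,}050{,}000$.
\end{lemma}

\begin{proof}
Let $uv$ have colour $c$, and omit the argument $(u,v)$. Write $X=x+ix'$ and
$\omega^{-2c}Y=y+iy'$ with $x,x',y,y'$ real. Then
\[
 g=p(x)+q(y)-x'^2(540+3x)-y'^2(540+3y),
\]
where
\[
 p(x)=x^3+540x^2+59664x,\qquad q(y)=y^3-540y^2 .
\]

We first find the possible values of $x$, $y$ and $y'$. By~\eqref{e:XY},
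\[
 x=3(S_a+S_b+S_c),\qquad y=6S_c-3S_a-3S_b,\qquad y'^2=27(S_a-S_b)^2 .
\]
Put $\ell=M_{cc}$, $\sigma=\bar M_{ca}+\bar M_{cb}$ and $\rho=\bar M_{ab}$. Then
$0\le\ell\le17$, $0\le\rho\le29$ and $\sigma\le58$, and \eqref{e:rows} gives
$\sigma=\bar d_c-1-\ell\ge42$. Lemma~\ref{l:entries} gives
\[
 9S_c=9\ell-197,\qquad 9(S_a+S_b)=806-9\sigma-18\rho,\qquad
 S_a-S_b=\bar M_{cb}-\bar M_{ca}.
\]
Thus $x=203+3\ell-3\sigma-6\rho$, while $x+y=9S_c$ and $2x-y=9(S_a+S_b)$.
Consequently
\[
 -145\le x\le128,\qquad y\le-44-x,\qquad y\le2x+238,\qquad y'^2\le27\cdot29^2 .
\]
In particular $540+3x>0$, so we may discard the term containing $x'$. Also, $p$ is
convex throughout the range of~$x$.

Suppose that $y\le-180$. In this range $q(y)-y'^2(540+3y)$ increases with $y$,
because $3y^2-1080y\ge291{,}600>3y'^2$. Hence
\[
 g\le\max\bigl(p(-145),p(128)\bigr)+q(-180)=18{,}581{,}504-23{,}328{,}000 ,
\]
which is small enough.

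Now suppose that $y>-180$, so that $g\le p(x)+q(y)$. The function $q$ is increasing
for $y\le0$ and nonpositive for $y\le540$. There are three cases.

If $x\ge-44$ then $y\le-44-x\le0$, and
\[
 g\le p(x)+q(-44-x)=-132(x-24)^2-1{,}054{,}592 .
\]

If $-119\le x\le-44$ then $y\le75$, and
\[
 g\le p(x)\le\max\bigl(p(-119),p(-44)\bigr)=-1{,}138{,}235 .
\]

If $x\le-119$ then $y\le2x+238\le0$. Put $z=x+125\le6$. Then
\begin{align*}
 g\le p(x)+q(2x+238)&=-1{,}053{,}113-1677z-2139z^2+9z^3\\
 &\le-1{,}053{,}113-1677z-2085z^2\\
 &\le-1{,}053{,}113+338 .\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{l:diag}
For every vertex $u$ we have $g(u,u)-59664\,(27\tau(u)-9)<212{,}000{,}000$.
\end{lemma}

\begin{proof}
The numbers $t_a(u)$ are at most $13/6$ and have sum $1$. By convexity, $\tau=\tau(u)$
is at most its value at $(\frac{13}6,\frac{13}6,-\frac{10}3)$, which is $41/2$.

The entry $X(u,u)$ is real. By \eqref{e:XY} and Lemma~\ref{l:entries} it equals
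$x=403+3\tau$, and $|Y(u,u)|\le6\tau<540$. So the terms of $g(u,u)$ that contain $Y$
have nonpositive sum, and the quantity in the lemma is at most
\[
 x^3+540x^2+59664\,(3636-8x).
\]
This increases with $x$ for $x\ge403$. At $x=464.5$ its value is
$211{,}958{,}051.125$.
\end{proof}

Now we can complete the proof of Theorem~\ref{t:main}. By Lemmas~\ref{l:off}
and~\ref{l:diag}, every vertex $u$ satisfies
\[
 \sum_vg(u,v)-59664\,(27\tau(u)-9)<212{,}000{,}000-202\cdot1{,}050{,}000<0 .
\]
Summing over $u$ contradicts Lemma~\ref{l:sum}. Hence $\cR(4,4,4;203)$ is empty.

\section{Conclusions}

Theorem~\ref{t:main} improves further bounds through~\eqref{e:GG}. For example, it
gives $R(4,4,5)\le492$, $R(4,5,5)\le1309$ and $R(5,5,5)\le3926$.

We have not determined any of these Ramsey numbers exactly, and the lower bounds
in~\cite{Ra} remain much smaller than our upper bounds. We were also unable to
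improve $R(3,3,5)\le57$. Our arguments use only the sizes of neighbourhoods and of
their pairwise intersections, and we expect that substantial further progress will
need information about the colourings induced on those sets.

\end{document}
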